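\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{theorem}{Theorem:}[section]
\newtheorem{lemma}[theorem]{Lemma:}
{\theorembodyfont{\rmfamily} \newtheorem{remark}[theorem]{Remark:}}

\newenvironment{proof}
  {{\bf Proof:}}
  {\qquad \hspace*{\fill} $\Box$}

\newcommand{\ep}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Mis}{\operatorname{M}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
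\newcommand{\rmD}{\mathrm{D}}

\begin{document}

\title{A short proof of the entropy formulas for expanding time-dependent dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a sequence of uniformly expanding maps of a compact Riemannian manifold with bounded $\CC^2$-norms, Kawan expressed the metric and the topological entropy through the Jacobians of the compositions. We give a short and self-contained proof of both formulas. It rests on a partition of the manifold into fundamental domains of the $n$-th composition, and it needs neither pressure nor a volume lemma for Bowen-balls. The same partition shows that the metric entropy has the same value for all absolutely continuous initial measures.
\end{abstract}

\section{Introduction}

The entropy of a smooth expanding map can be read off from its Jacobian. The metric entropy of the absolutely continuous invariant measure is the integral of the logarithm of the Jacobian, and the topological entropy is the logarithm of the degree. If the map is allowed to change at every step, there is in general no invariant measure, and the ergodic theorems behind the usual proofs are not available. Both entropies still make sense, by the work of Kolyada and Snoha \cite{KSn} and of Kawan \cite{Ka1}. The metric entropy, however, is now a supremum over time-dependent sequences of partitions, which makes it harder to bound from above.

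In \cite[Thm.~5.4 and Thm.~5.5]{Ka2}, Kawan extended both formulas to sequences of expanding $\CC^2$-maps with uniform bounds; see also the survey \cite{Ka3}. For the upper bound on the metric entropy, he develops nonautonomous versions of topological and metric pressure, proves a partial power rule for each, and deduces a variational inequality. The pressure of the geometric potential is then computed from a volume lemma for Bowen-balls. The lower bound uses the volume lemma again, together with regularity estimates for densities due to Ott, Stenlund and Young \cite{OSY} and a weak$^*$-compactness criterion from \cite{Ka1}. An exponential coupling estimate shows that the volume can be replaced by any initial measure with a positive Lipschitz density \cite[Thm.~4.6]{Ka2}.

We prove these three theorems without any of those tools. The composition of the first $n$ maps is a covering, and lifting paths of bounded length cuts the manifold into its fundamental domains. The volume of such a domain is comparable to the inverse Jacobian, so the entropy of this partition is the integral in Kawan's formula, up to a bounded error. The main observation is that the domain containing a point determines its itinerary through any admissible sequence of partitions, apart from the last few steps and a correction of small entropy per step. This is the upper bound. The lower bound is Jensen's inequality, and the topological entropy is obtained by counting the domains. The results of \cite{Ka2} on equi-conjugacy and expansivity are independent of the entropy formulas and are not treated here.

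Several ingredients are classical. The study of expanding maps through covering spaces goes back to Shub \cite{Shu}, and our use of Jensen's inequality is a finite-time form of the relation between entropy and Jacobian due to Rokhlin and Parry (see \cite{Par}). Approximating a partition by separated compact sets is Misiurewicz's idea \cite{Mis}. The closest precedent for our upper bound is \cite[Thm.~3.1]{KLa}, where Kawan and Latushkin use this idea to compare an admissible sequence with other admissible sequences of small diameter. We compare it directly with the fundamental domains, whose entropy is known. Estimating topological entropy by counting preimages is standard, see Misiurewicz and Przytycki \cite{MPr} and, for time-dependent systems, \cite{ZCh,Zhu}. To change the initial measure, we use the method of lower functions of Lasota and Yorke \cite{LY1,LY2}.

Section \ref{sec_prelim} recalls the definitions, and Section \ref{sec_domains} constructs the fundamental domains. The two formulas are proved in Section \ref{sec_formulas}. In Section \ref{sec_initial} we pass from the volume to an arbitrary absolutely continuous initial measure.

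\section{Preliminaries}\label{sec_prelim}

Throughout, $M$ is a compact connected Riemannian manifold without boundary, with distance $d$ and volume $m$, normalized by $m(M)=1$. We fix $r>0$ smaller than the injectivity radius, so that all open balls $B_r(x)$ are simply connected. For $\Gamma>\lambda>1$, let $\EC(\lambda,\Gamma)$ be the set of $\CC^2$-maps $f:M\rightarrow M$ with $\|f\|_{\CC^2}\leq\Gamma$ and $|\rmD f(v)|\geq\lambda|v|$ for all $v\in TM$. We fix a sequence $f_{\infty}=(f_n)_{n\geq0}$ in $\EC(\lambda,\Gamma)$. The bound on the $\CC^2$-norms enters only through the inequalities
\begin{equation}\label{eq_hyp}
  |\rmD f_n(v)|\leq\Gamma|v|,\qquad
  \bigl|\log|\det\rmD f_n(x)|-\log|\det\rmD f_n(y)|\bigr|\leq L\,d(x,y).
\end{equation}
Here $L$ is independent of $n$, because the functions $|\det\rmD f_n|$ are at least $1$ and have uniformly bounded derivatives.

We put $f_s^0:=\id$ and $f_s^n:=f_{s+n-1}\circ\cdots\circ f_s$, write $f_s^{-n}$ for preimages under $f_s^n$, and abbreviate
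\begin{equation*}
  J_n(x):=|\det\rmD f_0^n(x)|.
\end{equation*}
Each $f_s^n$ is a local diffeomorphism of a compact connected manifold, and hence a finite covering. By change of variables,
\begin{equation}\label{eq_cov}
  \int_A J_n\,\rmd m=m(f_0^n(A))\quad\mbox{if $f_0^n$ is injective on the Borel set $A$},
\end{equation}
and the push-forward of $\psi\,\rmd m$ under $f_s^n$ has the density
\begin{equation*}
  (\LC_s^n\psi)(y):=\sum_{x\in f_s^{-n}(y)}\frac{\psi(x)}{|\det\rmD f_s^n(x)|}.
\end{equation*}

A Borel probability measure $\mu$ on $M$ generates the sequence $\mu_{\infty}$ of push-forwards $\mu_n:=f_0^n\mu$. In particular, $m_n=f_0^nm$. The entropy of a finite Borel partition $\PC$ is $H_{\mu}(\PC):=\sum_{P\in\PC}\eta(\mu(P))$, where $\eta(t):=-t\log t$. It is at most $\log\#\PC$, does not decrease under refinement, and is subadditive under joins. For a sequence $\PC_{\infty}=(\PC_n)_{n\geq0}$ of such partitions, let
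\begin{equation*}
  \PC^{(n)}:=\bigvee_{i=0}^{n-1}f_0^{-i}\PC_i,\qquad
  h(f_{\infty};\PC_{\infty};\mu_{\infty}):=\limsup_{n\rightarrow\infty}\frac{1}{n}H_{\mu}(\PC^{(n)}).
\end{equation*}
Only sequences with $\sup_n\#\PC_n<\infty$ are considered. Allowing empty sets, we can thus write $\PC_n=\{P_{n,1},\ldots,P_{n,k}\}$ with a fixed $k$. Such a sequence is \emph{admissible}, or belongs to the \emph{Misiurewicz class} $\EC_{\Mis}(\mu_{\infty})$, if for each $\ep>0$ one can find $\delta>0$ and compact sets $F_{n,j}\subset P_{n,j}$ such that for all $n\geq0$:
\begin{enumerate}
\item[(M1)] $\mu_n(P_{n,j}\setminus F_{n,j})\leq\ep$ for $j=1,\ldots,k$;
\item[(M2)] $d(x,y)\geq\delta$ whenever $x\in F_{n,j}$, $y\in F_{n,j'}$ and $j\neq j'$.
\end{enumerate}
The \emph{metric entropy} of \cite{Ka1} is
\begin{equation*}
  h_{\EC_{\Mis}}(f_{\infty};\mu_{\infty}):=\sup_{\PC_{\infty}\in\EC_{\Mis}(\mu_{\infty})}h(f_{\infty};\PC_{\infty};\mu_{\infty}).
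\end{equation*}

Finally, consider the metric $\max_{0\leq i\leq n}d(f_0^i(x),f_0^i(y))$. A set is \emph{$(n,\ep)$-separated} if its points have mutual distances at least $\ep$ in this metric, and \emph{$(n,\ep)$-spanning} if the open $\ep$-balls around its points cover $M$. Let $r_{\sep}(n,\ep)$ be the largest size of a set of the first kind and $r_{\spn}(n,\ep)$ the smallest size of a set of the second kind. The \emph{topological entropy} of \cite{KSn} is
\begin{equation*}
  h_{\tp}(f_{\infty})=\sup_{\ep>0}\limsup_{n\rightarrow\infty}\frac{1}{n}\log r_{\sep}(n,\ep)
  =\sup_{\ep>0}\limsup_{n\rightarrow\infty}\frac{1}{n}\log r_{\spn}(n,\ep).
\end{equation*}

\section{Fundamental domains}\label{sec_domains}

This section contains two consequences of path lifting. The first says that distinct orbits cannot merge while staying close to each other. We put $\rho:=r/\Gamma$.

\begin{lemma}\label{lem_inj}
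If $f_0^n(x)=f_0^n(y)$ and $d(f_0^i(x),f_0^i(y))<\rho$ for $0\leq i<n$, then $x=y$.
\end{lemma}

\begin{proof}
Suppose that $f_i(u)=f_i(v)$ and $d(u,v)<\rho$, and let $\gamma$ be a shortest geodesic from $u$ to $v$. The loop $f_i\circ\gamma$ has length less than $r$, so it lies in an $r$-ball and is contractible. Its lift $\gamma$ is therefore closed, i.e., $u=v$. Now apply this for $i=n-1,\ldots,0$.
\end{proof}

\begin{lemma}\label{lem_domains}
There are constants $R>0$ and $K\geq1$, depending only on $M$, $r$, $\lambda$ and $L$, and finite Borel partitions $\DC_n$ of $M$, $n\geq0$, such that every $D\in\DC_n$ satisfies:
\begin{enumerate}
\item[(i)] $f_0^n$ maps $D$ bijectively onto $M$;
\item[(ii)] $\diam f_0^i(D)\leq R\lambda^{i-n}$ for $0\leq i\leq n$;
\item[(iii)] $K^{-1}\leq m(D)J_n(x)\leq K$ for all $x\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $M$ into finitely many Borel sets $U_j\subset B_r(p_j)$. Fix a point $p$ and, for each $j$, a shortest geodesic from $p$ to $p_j$. For $y\in U_j$, let $\gamma_y$ be this geodesic followed by the radial geodesic from $p_j$ to $y$. Its length is at most $R/2$, where $R:=2(\diam M+r)$.

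For $z\in f_0^{-n}(p)$, lift $\gamma_y$ through $f_0^n$ to a path starting at $z$, and call its endpoint $g_z(y)$. On $U_j$ the map $g_z$ agrees with a smooth inverse branch of $f_0^n$ over $B_r(p_j)$, so $g_z(M)$ is a Borel set. By unique path lifting, $z\mapsto g_z(y)$ is a bijection from $f_0^{-n}(p)$ to $f_0^{-n}(y)$ for each $y$. Hence the sets $g_z(M)$ form a partition $\DC_n$ with property (i).

The image of the lifted path under $f_0^i$ joins $f_0^i(z)$ to $f_0^i(g_z(y))$. Since $f_i^{n-i}$ maps it to $\gamma_y$, its length is at most $\lambda^{i-n}R/2$. This gives (ii). By the chain rule, \eqref{eq_hyp} and (ii), any two points $x,x'\in D$ satisfy
\begin{equation}\label{eq_dist}
  |\log J_n(x)-\log J_n(x')|\leq\sum_{i=0}^{n-1}LR\lambda^{i-n}\leq\frac{LR}{\lambda-1}=:\log K.
\end{equation}
Since $\int_DJ_n\,\rmd m=1$ by (i) and \eqref{eq_cov}, property (iii) follows.
\end{proof}

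\medskip
By (i), the sum defining $(\LC_0^n\psi)(y)$ has exactly one term for each $D\in\DC_n$. Hence (iii) yields, for bounded $\psi\geq0$,
\begin{equation}\label{eq_density}
  \frac{1}{K}\sum_{D\in\DC_n}m(D)\inf_D\psi\ \leq\ \LC_0^n\psi\ \leq\ K\sup_M\psi.
\end{equation}
The choice $\psi=1$ shows that $m_n\leq Km$ for all $n$.

\section{Entropy formulas}\label{sec_formulas}

We can now prove the two formulas of \cite[Thm.~5.4 and Thm.~5.5]{Ka2}.

\begin{theorem}\label{thm_metric}
Every sequence $f_{\infty}$ in $\EC(\lambda,\Gamma)$ satisfies
\begin{equation}\label{eq_metric}
  h_{\EC_{\Mis}}(f_{\infty};m_{\infty})=\limsup_{n\rightarrow\infty}\frac{1}{n}\int_M\log|\det\rmD f_0^n(x)|\,\rmd m(x).
\end{equation}
\end{theorem}

\begin{proof}
Write $\chi$ for the right-hand side. Each inequality takes one step.

\emph{Step 1.} For the lower bound, let $\QC=\{Q_1,\ldots,Q_k\}$ be a Borel partition into sets of diameter less than $\rho$, regarded as a constant sequence. Given $\ep>0$, choose compact sets $F_j\subset Q_j$ with $m(Q_j\setminus F_j)\leq\ep/K$. They satisfy (M1), because $m_n\leq Km$, and (M2), because they are disjoint and do not depend on $n$. So $\QC$ is admissible.

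By Lemma \ref{lem_inj}, $f_0^n$ is injective on each $A\in\QC^{(n)}$, and hence $\int_AJ_n\,\rmd m\leq1$ by \eqref{eq_cov}. If $m(A)>0$, Jensen's inequality gives
\begin{equation*}
  \int_A\log J_n\,\rmd m\leq m(A)\log\left(\frac{1}{m(A)}\int_AJ_n\,\rmd m\right)\leq-m(A)\log m(A).
\end{equation*}
Summing over $A$, we get $\int_M\log J_n\,\rmd m\leq H_m(\QC^{(n)})$. Thus $\chi\leq h(f_{\infty};\QC;m_{\infty})$.

\emph{Step 2.} For the upper bound, let $\PC_{\infty}\in\EC_{\Mis}(m_{\infty})$ with $\PC_i=\{P_{i,1},\ldots,P_{i,k}\}$. Fix $\ep\in(0,1/\rme)$, and take $\delta$ and $F_{i,j}$ as in (M1) and (M2). Let $\RC_i$ be the partition of $M$ into the $k$ sets $P_{i,j}\setminus F_{i,j}$ and the single set $\bigcup_jF_{i,j}$. The former have $m_i$-measure at most $\ep$, and the latter at least $1-k\ep$. Since $\eta$ is increasing on $[0,1/\rme]$ and $\eta(t)\leq1-t$,
\begin{equation*}
  H_m(f_0^{-i}\RC_i)=H_{m_i}(\RC_i)\leq k(\eta(\ep)+\ep).
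\end{equation*}

Choose $N\geq1$ with $R\lambda^{-N}<\delta$. For $D\in\DC_{n+N}$ and $i<n$, Lemma \ref{lem_domains}(ii) and (M2) show that $f_0^i(D)$ meets at most one of the sets $F_{i,1},\ldots,F_{i,k}$. So two points of $f_0^i(D)$ in the same element of $\RC_i$ also lie in the same element of $\PC_i$. In other words, $\DC_{n+N}\vee\RC^{(n)}$ refines $\PC^{(n)}$. By Lemma \ref{lem_domains}(iii), we have $-\log m(D)\leq\log J_{n+N}+\log K$ on $D$. Therefore,
\begin{align*}
  H_m(\PC^{(n)})&\leq H_m(\DC_{n+N})+\sum_{i=0}^{n-1}H_m(f_0^{-i}\RC_i)\\
  &\leq\int_M\log J_{n+N}\,\rmd m+\log K+nk(\eta(\ep)+\ep).
\end{align*}
As $N$ does not depend on $n$, this gives $h(f_{\infty};\PC_{\infty};m_{\infty})\leq\chi+k(\eta(\ep)+\ep)$. It remains to let $\ep$ tend to zero.
\end{proof}

\begin{theorem}\label{thm_top}
Every sequence $f_{\infty}$ in $\EC(\lambda,\Gamma)$ satisfies
\begin{equation*}
  h_{\tp}(f_{\infty})=\limsup_{n\rightarrow\infty}\frac{1}{n}\log\int_M|\det\rmD f_0^n(x)|\,\rmd m(x).
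\end{equation*}
\end{theorem}

\begin{proof}
By Lemma \ref{lem_domains}(i) and \eqref{eq_cov}, the integral equals $\#\DC_n$, which is also the size of every fiber of $f_0^n$. Such a fiber is $(n,\rho)$-separated by Lemma \ref{lem_inj}. Given $\ep>0$, choose $N\geq1$ with $R\lambda^{-N}<\ep$. By Lemma \ref{lem_domains}(ii), picking one point from each element of $\DC_{n+N}$ produces an $(n,\ep)$-spanning set. Hence
\begin{equation*}
  \#\DC_n\leq r_{\sep}(n,\rho)\qquad\mbox{and}\qquad r_{\spn}(n,\ep)\leq\#\DC_{n+N},
\end{equation*}
and the formula follows by taking exponential growth rates.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm_metric} also shows that the supremum defining the metric entropy is attained by every constant sequence of finite Borel partitions into sets of diameter less than $\rho$.
\end{remark}

\section{Change of the initial measure}\label{sec_initial}

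The two formulas are now proved. To recover also \cite[Thm.~4.6]{Ka2}, we need loss of memory, but no rate for it. This qualitative statement is known (cf.~\cite{LY2,OSY}), and we derive it from \eqref{eq_density}.

\begin{lemma}\label{lem_memory}
If $u\in L^1(m)$ and $\int u\,\rmd m=0$, then $\|\LC_0^nu\|_1\rightarrow0$.
\end{lemma}

\begin{proof}
The operators $\LC_s^n$ preserve integrals and continuity, and they do not increase $L^1$-norms. By approximation, we may thus assume that $u$ is continuous. Put $u_s:=\LC_0^su$. The norms $a_s:=\|u_s\|_1$ decrease to a limit $a$. Suppose that $a>0$, and fix $s$.

The positive and negative parts $u_s^{\pm}$ are continuous and have integral $a_s/2$. We apply \eqref{eq_density} to these functions and the shifted sequence $(f_s,f_{s+1},\ldots)$, which has the same constants $R$ and $K$. By Lemma \ref{lem_domains}(ii), the sums in \eqref{eq_density} converge to $a_s/2$. Hence $\LC_s^nu_s^{\pm}\geq c:=a_s/(4K)$ for large $n$, and
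\begin{equation*}
  a\leq a_{s+n}\leq\|\LC_s^nu_s^+-c\|_1+\|\LC_s^nu_s^--c\|_1=a_s-2c=\Bigl(1-\frac{1}{2K}\Bigr)a_s.
\end{equation*}
Letting $s\rightarrow\infty$ gives a contradiction.
\end{proof}

\begin{theorem}\label{thm_initial}
Let $f_{\infty}$ be a sequence in $\EC(\lambda,\Gamma)$ and $\mu=\varphi\,\rmd m$ an absolutely continuous probability measure. Then
\begin{equation}\label{eq_indep}
  h(f_{\infty};\PC_{\infty};\mu_{\infty})=h(f_{\infty};\PC_{\infty};m_{\infty})
\end{equation}
for every sequence $\PC_{\infty}$ of Borel partitions with $k:=\sup_n\#\PC_n<\infty$. Moreover, $\EC_{\Mis}(\mu_{\infty})=\EC_{\Mis}(m_{\infty})$. In particular, $h_{\EC_{\Mis}}(f_{\infty};\mu_{\infty})$ equals the right-hand side of \eqref{eq_metric}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_memory}, $t_s:=\frac{1}{2}\|\LC_0^s(\varphi-1)\|_1$ tends to zero. The minimum of the densities of $\mu_s$ and $m_s$ has integral $1-t_s$. So there are probability measures $\sigma,\tau,\tau'$, depending on $s$, with
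\begin{equation}\label{eq_split}
  \mu_s=(1-t_s)\sigma+t_s\tau,\qquad m_s=(1-t_s)\sigma+t_s\tau'.
\end{equation}

\emph{Step 1.} The function $\eta$ is concave and subadditive. Hence, for any finite Borel partition $\AC$, both $H_{\mu_s}(\AC)$ and $H_{m_s}(\AC)$ lie between
\begin{equation*}
  (1-t_s)H_{\sigma}(\AC)\qquad\mbox{and}\qquad(1-t_s)H_{\sigma}(\AC)+t_s\log\#\AC+\log2.
\end{equation*}
For $n>s$, take $\AC:=\bigvee_{i=0}^{n-s-1}f_s^{-i}\PC_{s+i}$, so that $\PC^{(n)}=\PC^{(s)}\vee f_0^{-s}\AC$. Since $\#\PC^{(s)}\leq k^s$ and $\#\AC\leq k^n$, we obtain
\begin{equation*}
  \bigl|H_{\mu}(\PC^{(n)})-H_m(\PC^{(n)})\bigr|\leq s\log k+t_sn\log k+\log2.
\end{equation*}
Dividing by $n$ and letting first $n$ and then $s$ tend to infinity proves \eqref{eq_indep}.

\emph{Step 2.} Let $\PC_{\infty}\in\EC_{\Mis}(m_{\infty})$ and $\ep>0$, and take compact sets satisfying (M1) and (M2) for $m_{\infty}$ and $\ep/2$. By \eqref{eq_split}, they satisfy (M1) for $\mu_n$ and $\ep$ whenever $t_n\leq\ep/2$. For the finitely many other $n$, choose new compact sets by inner regularity of $\mu_n$, and decrease $\delta$ accordingly. Thus $\PC_{\infty}\in\EC_{\Mis}(\mu_{\infty})$. Exchanging $\mu$ and $m$ gives the opposite inclusion.
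\end{proof}

\begin{remark}
The Lipschitz condition in \eqref{eq_hyp} was used only in \eqref{eq_dist}. All results therefore hold for $\CC^1$-maps with $\lambda|v|\leq|\rmD f_n(v)|\leq\Gamma|v|$ such that the functions $\log|\det\rmD f_n|$ are H\"older continuous with a common exponent $\alpha$ and constant $L$. One only has to put $\log K:=LR^{\alpha}/(\lambda^{\alpha}-1)$.
\end{remark}

\end{document}
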